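\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[]{Leja Sequences on the Unit Circle: the Optimal Rate on Average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Leja sequence on the unit circle starts from finitely many arbitrary points, and every further point maximizes the product of the distances to its predecessors. Steinerberger showed that the unnormalized $L^1$ discrepancy of the first $n$ points, averaged over $n\leq N$, is $O((\log N)^2)$, and suggested that the true order is $\sqrt{\log N}$. We prove this, in every $L^r$ with $r<\infty$. No sequence does better. The bound survives if the maximum is only attained up to a constant factor and if a small power of $N$ of the points are chosen by an adversary. In this generality the average cannot be dropped: there is a sequence that attains $3/4$ of the maximum at every step and whose discrepancy is, infinitely often, at least of order $\log N$ in $L^1$ and $(\log N)^2$ in $L^\infty$.
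\end{abstract}

\maketitle

\section{Introduction}
\subsection{Introduction.} We measure the regularity of a sequence $(x_n)_{n=1}^\infty$ in $[0,1]$ by the two functions
$$ D_n(x)=\left|\frac{\#\{k\leq n: x_k\leq x\}}{n}-x\right|,\qquad F_n(x)=\frac1n\sum_{k=1}^n\left(\frac12-\{x-x_k\}\right).$$
The first is the discrepancy function. The second is its rotation-invariant counterpart, and $\|F_n\|_{L^2}$ is a multiple of the diaphony. For $0\leq x<1$ we have
\begin{equation}\label{FD}
nF_n(x)=\#\{k\leq n:x_k\leq x\}-nx+\sum_{k=1}^n\left(x_k-\frac12\right),
\end{equation}
so $F_n$ is the signed discrepancy minus its mean value, and $\|F_n\|_{L^r}\leq 2\|D_n\|_{L^r}$. A theorem of Hal\'asz \cite{halasz} limits how small these functions can be. We recall the short deduction in \S\ref{sec:end}.

\begin{proposition}[Hal\'asz]
For every sequence in $[0,1]$ and all large $N$,
$$\frac1N\sum_{n=1}^N n\|D_n\|_{L^1}\geq\frac1{2N}\sum_{n=1}^N n\|F_n\|_{L^1}\gtrsim\sqrt{\log N}.$$
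\end{proposition}

\subsection{Motivation.} The classical sequences attaining this bound are arithmetic in nature. Steinerberger \cite{stein} proposed potential theory as a different source of regular sequences. Write
$$z_k=e^{2\pi i x_k},\qquad p_n(z)=\prod_{k=1}^n(z-z_k),\qquad \|p_n\|=\max_{|z|=1}|p_n(z)|.$$
A \emph{Leja sequence} starts with $m$ arbitrary points and continues so that $|p_n(z_{n+1})|=\|p_n\|$ for all $n\geq m$, with ties broken arbitrarily. The main result of \cite{stein} is
\begin{equation}\label{old}
\frac1N\sum_{n=1}^N n\|F_n\|_{L^1}\lesssim(\log N)^2,
\end{equation}
together with the same bound for $D_n$ for a symmetrized construction. It is suggested there that the gap of $(\log N)^{3/2}$ between \eqref{old} and the lower bound comes from the method. Our purpose is to close this gap.

The proof of \eqref{old} controls the discrepancy by $\log\|p_n\|$. We will see that this quantity is typically about $\frac12\log n$, so a bound of that form cannot go below $\log N$. We write $\log\|p_n\|-\log|p_n|$ as a sum of about $\log N$ terms, one for each scale, and show that their fluctuations exhibit square root cancellation.

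\section{Statement of Results}
\subsection{Symmetric Leja Sequences} A sequence is \emph{symmetric} if $x_{2k}=1-x_{2k-1}$ for all $k$. It is a \emph{symmetric Leja sequence} if, after $m$ arbitrary pairs, it satisfies $|p_{2n}(z_{2n+1})|=\|p_{2n}\|$ for all $n\geq m$.

\begin{theorem}\label{t1}
Let $1\leq r<\infty$. Every symmetric Leja sequence satisfies
$$\left(\frac1N\sum_{n=1}^N\big(n\|D_n\|_{L^r}\big)^r\right)^{1/r}\leq C_r\sqrt{\log N}$$
for all $N\geq N_0(m,r)$. The constant $C_r$ depends only on $r$.
\end{theorem}

By the Proposition, this is the optimal order for every $r$. Since
$$|(z-w)(z-\overline w)|=2\,|\mathrm{Re}\,z-\mathrm{Re}\,w|\qquad\mbox{for }|z|=|w|=1,$$
the real parts of these pairs are exactly the classical Leja points of $[-1,1]$. Theorem \ref{t1} therefore also gives the optimal average rate at which those points approach the arcsine distribution, measured in the angular variable.

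\subsection{General Leja points.} Without symmetry we use $F_n$, as in \cite{stein}.

\begin{theorem}\label{t2}
Let $1\leq r<\infty$. Every Leja sequence satisfies
$$\left(\frac1N\sum_{n=1}^N\big(n\|F_n\|_{L^r}\big)^r\right)^{1/r}\leq C_r\sqrt{\log N}$$
for all $N\geq N_0(m,r)$. The constant $C_r$ depends only on $r$.
\end{theorem}

In particular, the left side of \eqref{old} lies between two absolute multiples of $\sqrt{\log N}$ for large $N$, whatever the initial points are.

\subsection{Stability.} Both theorems are special cases of a statement about approximately greedy points. For $0<\tau\leq1$, call the index $n$ \emph{$\tau$-greedy} if
$$|p_{n-1}(z_n)|\geq\tau\|p_{n-1}\|,\qquad\mbox{where }p_0=1.$$

\begin{theorem}\label{t3}
Let $2\leq r<\infty$, $0<\tau\leq1$ and $N\geq2$. Suppose that all but at most $N^{1/(12r)}$ of the indices $n\leq N$ are $\tau$-greedy, or that the sequence is symmetric and all but at most $N^{1/(12r)}$ of the odd indices $n\leq N$ are $\tau$-greedy. Then
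$$\frac1N\sum_{n=1}^N\left(\big(n\|F_n\|_{L^r}\big)^r+\Big|\log\|p_n\|-\frac12\log n\Big|^r\right)\leq C_{r,\tau}(\log N)^{r/2}.$$
\end{theorem}

The exceptional points are arbitrary and may repeat earlier points. The second term shows that, for every Leja sequence, $\|p_n\|=n^{1/2+o(1)}$ along a set of integers of density one. The bound on that term is also sharp: for a single initial point, $\log_2\|p_n\|$ is the binary digit sum of $n$ (see \cite{bc,lw}).

\subsection{Exceptional values of $N$.} One would like to remove the average, and \cite{stein} also conjectures that $\|D_N\|_{L^\infty}\lesssim N^{-1}\log N$. For the sequences covered by Theorem \ref{t3}, both statements fail, even without adversarial points.

\begin{theorem}\label{t4}
Let $0<\tau<\pi/4$. There is a sequence in which every index is $\tau$-greedy and for which, for infinitely many $N$, we have $D_N=|F_N|$ and
$$\|D_N\|_{L^1}\gtrsim\frac{\log N}{N},\qquad \|D_N\|_{L^\infty}\gtrsim\frac{(\log N)^2}{N}.$$
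The same holds for a symmetric sequence in which every odd index is $\tau$-greedy.
\end{theorem}

\subsection{Open Questions} We do not decide whether exact Leja sequences satisfy $N\|F_N\|_{L^1}\lesssim\sqrt{\log N}$ and $N\|D_N\|_{L^\infty}\lesssim\log N$ for \emph{every} $N$. By Theorem \ref{t4}, a proof would have to distinguish a true maximum from a point where $3/4$ of the maximum is attained. We also do not know whether Theorem \ref{t4} holds for all $\tau<1$.

\subsection{Related results.} Leja sequences with one initial point are variants of the van der Corput sequence and can be analyzed explicitly; see Bia\l as-Cie\.z \& Calvi \cite{bc}, L\'opez-Garc\'ia \& Wagner \cite{lw} and Pausinger \cite{paus}. For arbitrary initial sets, the closest earlier result is \eqref{old}; see also L\'opez-Garc\'ia \& McCleary \cite{lm}. Denkta\c{s} \cite{denk} recently obtained the optimal diaphony and discrepancy, for every $N$ and every initial set, when the logarithm is replaced by the second Bernoulli polynomial. The extensions in \cite{denk} concern kernels with bounded slope and do not include the logarithm.

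Andrievskii \& Nazarov \cite{an} proved that Leja points on uniformly perfect subsets of the line have polynomially bounded Lebesgue constants, and Pouchol \cite{pou} improved the exponent. Our Lemma \ref{l2} is a version of their Key Lemma that is localized to one scale. Its backward induction is the one of \cite{an}, in the probabilistic language of \cite{pou}. Lemma \ref{l3} uses the principle that a function which rises slowly cannot fall often. This principle is applied in the space variable in \cite{denk}, and we apply it in time. The bracket in \S\ref{sec:bracket} is modeled on Young's construction of the integral \cite{young}. The last step of Lemma \ref{l7} is a local form of the energy identity on which \cite{stein} is based.

\section{Proofs}
\subsection{Notation.} Until the end of \S\ref{sec:end} we work under the assumptions of Theorem \ref{t3}. Implicit constants may depend on $r$, $\tau$ and on fixed Schwartz functions. We keep the first $N$ points, complete the last pair in the symmetric case, and continue the sequence greedily. This allows us to replace $N$ by the next larger power of two. So let $N=2^L$ and put $q=4r$.

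On $\T=\R/\Z$ let $K(x)=\log|2\sin\pi x|$, so that $\widehat K(0)=0$ and $\widehat K(\xi)=-1/(2|\xi|)$ for $\xi\neq0$. For $0\leq n<N$ put
$$\mu_n=\delta_{x_{n+1}},\quad\theta=1,\qquad\mbox{or}\qquad \mu_n=\tfrac12(\delta_{x_{2n+1}}+\delta_{x_{2n+2}}),\quad\theta=\tfrac12,$$
in the general and in the symmetric case, respectively. Let $\nu_n=\mu_n-dx$ and $d_n(y)=\mathrm{dist}(y,\supp\mu_n)$. For $0\leq n\leq N$ let
$$U_n(x)=\sum_{j<n}K*\mu_j(x)=\theta\log|p_{n/\theta}(e^{2\pi ix})|,\qquad M_n=\max_{\T}U_n.$$
The step $n$ is \emph{good} if $U_n\geq M_n-\log(1/\tau)$ on $\supp\mu_n$, and \emph{bad} otherwise. There are at most $A=N^{1/(3q)}$ bad steps. (In the symmetric case $U_n$ is even.)

We regard a family $f=(f_n(x))$ as a function on $\Omega=\{0,\dots,N-1\}\times\T$, and $\|f\|_r$ is its norm with respect to the uniform probability measure on $\Omega$. Convolutions act in $x$. The time variable is divided into dyadic blocks $J=[m,m+2^t)$, where $0\leq t\leq L$ and $2^t$ divides $m$. For $n\in J$ we define
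$$(E_tf)_n=2^{-t}\sum_{j\in J}f_j,\qquad (S_tf)_n=f_m,\qquad (\osc_tf)_n=\max_{m\leq i,j\leq m+2^t}|f_i-f_j|.$$
The last definition is only used when $f_N$ is defined as well. Our goal is
\begin{equation}\label{goal}
\Big\|M-U-\frac\theta2\log N\Big\|_r\lesssim\sqrt L.
\end{equation}

We will interpolate between $M$ and $U$ by envelopes $V^0\geq V^1\geq\dots\geq V^L$. The envelope $V^k$ changes little over distances $2^{-k}$, and $V^k-U$ changes little over $2^k$ steps. The main point, Lemma \ref{l7}, is that $V^k-V^{k+1}$ is a universal constant up to terms that telescope, oscillate in space or oscillate in time.

\subsection{The envelopes.} For $a,b>0$ define $h=h(a,b)$ by $1/h=1/a+1/b$. Let $X=X_{a,b}$ be the random variable taking the values $-a$ and $b$ with probabilities $h/a$ and $h/b$. Then $\E X=0$ and $\E|X|=2h$. For $0\leq k\leq L$ and $\lambda=2^k$ we set
$$V^k_n(y)=\sup_{a,b>0}\big(\E\, U_n(y+X_{a,b})-2\lambda h\big),\qquad G_n^k=V_n^k-U_n.$$
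Note that $V_n^k$ is nonincreasing in $k$ and that $V_0^k=G^k_0=0$.

\begin{lemma}\label{l1}
We have $U_n\leq V_n^k\leq M_n$, and $V^k_n$ is $2^{k+1}$-Lipschitz. The supremum may be restricted to $a,b\leq1$.
\end{lemma}
\begin{proof}
The upper bound is clear, and the lower bound follows by letting $a,b\to0$. The inequality $V^k_n(y)\leq v$ says that
$$\frac{U_n(y+b)-v}{b}-\lambda\leq\lambda-\frac{U_n(y-a)-v}{a}\qquad\mbox{for all }a,b>0.$$
This holds if and only if there is $\sigma\in\R$ with $U_n(y+x)\leq v+\sigma x+\lambda|x|$ for all $x\in\R$. Periodicity forces $|\sigma|\leq\lambda$. The same $\sigma$ then shows that $V^k_n(y')\leq v+2\lambda|y-y'|$.

Finally, $M_n-V_n^k(y)$ is the infimum of $\E(M_n-U_n)(y+X)+2\lambda h$. If $b>1$, replace it by $b'\in(0,1]$ with $U_n(y+b')=M_n$. Both $h$ and the weight $h/a$ decrease, so the expression does not increase. The same applies to $a$.
\end{proof}

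In particular, $V_n^0$ attains the value $M_n$ and satisfies $M_n-1\leq V^0_n\leq M_n$. The next lemma says that $G^k(y)$ can only rise substantially when a point lands very close to $y$.

\begin{lemma}\label{l2}
There are $C_0\lesssim1$ and $1\leq B\lesssim A\log N$ with the following properties. We have $M_n-V^k_n\leq B$ for all $k$ and $n$. If $0\leq m<n\leq N$ and $y$ is not an atom of any $\mu_j$, then
$$G^k_n(y)-G^k_m(y)\leq\max_{m\leq j<n}C_0\log\Big(1+\frac{C_0}{2^kd_j(y)}\Big)+2\sum_{\substack{m\leq j<n\\ j\text{ bad}}}\log\Big(1+\frac{B}{2^kd_j(y)}\Big).$$
\end{lemma}
\begin{proof}
Put $\Phi_j(a,b)=\E\, U_j(y+X_{a,b})-U_j(y)\in[-\infty,\infty)$. We start at time $n$ with $a,b\leq1$ and move backwards in time, shrinking the pair $(a,b)$ as we go. Euler's product for the sine gives
$$\Phi_{j+1}(a,b)=\Phi_j(a,b)+\int\sum_{s\in x-y+\Z}\E\log\Big|1-\frac Xs\Big|\,d\mu_j(x).$$
Call the integral the cost of step $j$. We have $\log|1-v|\leq-v$ for $v\leq5/4$, and $\E X=0$. Hence a summand is nonpositive unless $-4a/5<s<4b/5$. For each $x$ there are at most two such $s$. By Jensen's inequality each contributes at most $\log(1+2h/|s|)$.

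If $j$ is bad, we keep $(a,b)$. The cost is at most $2\log(1+2h/d_j(y))$.

If $j$ is good, view $\supp\mu_j-y$ as a periodic subset of $\R$. Let $b'$ be its smallest element in $(0,4b/5)$, and let $b'=b$ if there is none. Define $a'$ in the same way on the negative side, and put $h'=h(a',b')$. Let $\sigma$ be the sum of the reciprocals of those of $a',b'$ that have changed. Then $1/h'-1/h\geq\sigma/5$, so the cost is at most
$$2\log(1+2h\sigma)\leq2\log\big(1+10(h/h'-1)\big)\leq20\log(h/h').$$
An endpoint that has not changed does not gain weight. The changed endpoints have total weight $h'\sigma\leq5(1-h'/h)\leq5\log(h/h')$, and $M_j-U_j\leq\log(1/\tau)$ there. Since $M_j-U_j\geq0$ everywhere, it follows that
$$\Phi_j(a,b)\leq\Phi_j(a',b')+5\log(1/\tau)\log(h/h').$$
Altogether $\Phi_{j+1}(a,b)\leq\Phi_j(a',b')+C_0\log(h/h')$, where $C_0=20+5\log(1/\tau)$.

Now let $(a,b)$ and $h$ refer to time $n$, and let $h_*\leq h$ be the value reached at time $m$. With $d=\min_{m\leq j<n}d_j(y)$, every endpoint that has changed is at least $d$, so $1/h_*\leq1/h+2/d$. With $h_1=\min(h,C_0/(2\lambda))$ we obtain
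$$C_0\log\frac h{h_*}-2\lambda(h-h_*)=\int_{h_*}^h\Big(\frac{C_0}s-2\lambda\Big)ds\leq C_0\log_+\frac{h_1}{h_*}\leq C_0\log\Big(1+\frac{C_0}{\lambda d}\Big).$$
Therefore
\begin{equation}\label{chain}
\Phi_n(a,b)-2\lambda h\leq G^k_m(y)+C_0\log\Big(1+\frac{C_0}{\lambda d}\Big)+2\sum_{\substack{m\leq j<n\\ j\text{ bad}}}\log\Big(1+\frac{2h}{d_j(y)}\Big).
\end{equation}

We first use \eqref{chain} with $k=m=0$ and $2h\leq1$. It gives
$$M_n-U_n(y)\leq1+G_n^0(y)\lesssim A\log N$$
whenever $y$ has distance at least $N^{-2}/10$ from all the atoms. There are at most $2N$ atoms, so every arc of length $1/N$ contains such a point. As $V_n^k\geq U_n$ is $2N$-Lipschitz, we get $M_n-V^k_n\leq B-1$ everywhere, for some $B\lesssim A\log N$.

In the supremum defining $V_n^k(y)$, the pairs that come within $1$ of the supremum therefore satisfy $2\lambda h\leq B$. Inserting this in \eqref{chain} proves the lemma.
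\end{proof}

\subsection{Regularity in time.} Since $G^k$ is nonnegative and starts at $0$, a bound on its rises also controls its falls.

\begin{lemma}\label{l3}
For $0\leq k,t\leq L$ we have $\|\osc_tG^k\|_q\lesssim2^{(t-k)/q}$.
\end{lemma}
\begin{proof}
Fix $y$, not an atom, and put $g(n)=G^k_n(y)$ and
$$\rho_j=2C_0\log\Big(1+\frac{C_0}{2^kd_j(y)}\Big)+4\cdot\mathbf 1_{\{j\text{ bad}\}}\sum_{i\text{ bad}}\log\Big(1+\frac B{2^kd_i(y)}\Big).$$
By Lemma \ref{l2}, $g(n)-g(m)\leq\max_{m\leq j<n}\rho_j$ for $m<n$.

Given $\alpha>0$, let $n_0=0$ and let $n_{i+1}$ be the first $n\in(n_i,N]$ with $|g(n)-g(n_i)|\geq\alpha$, as long as there is one. The increments $\Delta_i=g(n_{i+1})-g(n_i)$ have a nonnegative sum. Hence
$$\sum_i|\Delta_i|\leq2\sum_{\Delta_i>0}\Delta_i\leq2\sum_{\rho_j\geq\alpha}\rho_j.$$
For a block $J=[m,m+2^t)$, let $o_J$ be the oscillation of $g$ on $[m,m+2^t]$. If $o_J\geq2\alpha$, then $(m,m+2^t]$ contains some $n_i$. The number of such blocks of length $2^t$ is thus at most $2\alpha^{-1}\sum_{\rho_j\geq\alpha}\rho_j$. Integrating against $\alpha^{q-1}d\alpha$ gives $\sum_Jo_J^q\lesssim\sum_j\rho_j^q$.

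Since $\int_\R\log^q(1+s/|y|)\,dy$ is a constant multiple of $s$, we conclude that
$$\|\osc_tG^k\|_q^q\lesssim\frac{2^t}N\int_\T\sum_j\rho_j^q\,dy\lesssim\frac{2^{t-k}}N\big(N+A^{q+1}B\big)\lesssim2^{t-k}.\eqno\qedhere$$
\end{proof}

For a Schwartz function $\chi$ on $\R$, let $\chi_k$ be the periodization of $2^k\chi(2^kx)$. Let $\mu^{\rm bad}_n$ be $\mu_n$ if $n$ is bad and $0$ otherwise. The next lemma says that consecutive points are locally well distributed.

\begin{lemma}\label{l4}
Let $0\leq k\leq t\leq L$ and $Y_n=2^{-k}\sum_{j<n}\chi_k*\nu_j$. Then
\begin{enumerate}
\item[(a)] $\|\osc_tY\|_q\lesssim2^{(t-k)/q}$,
\item[(b)] $\|\chi_k*E_t\nu\|_q\lesssim2^{-(t-k)(1-1/q)}$,
\item[(c)] $\||\chi_k|*E_k\mu\|_q\lesssim1$,
\item[(d)] $\||\chi_k|*E_t\mu^{\rm bad}\|_q\lesssim B^{-1}2^{-(t-k)(1-1/q)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $|s|\leq1$ choose the largest $j\in\{0,\dots,t\}$ with $2^j|s|\leq1$, and write $U=V^j-G^j$. Lemma \ref{l1} and Lemma \ref{l3} give
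$$\big\|\osc_t\big(U(\cdot-s)-U\big)\big\|_q\lesssim1+2^{(t-j)/q}\lesssim(1+2^t|s|)^{1/q}.$$
By periodicity the resulting bound holds for all real $s$. Define $\psi$ by $\widehat\psi(\xi)=-2|\xi|\widehat\chi(\xi)$. Then $\int\psi=0$. Also $|\psi(s)|\lesssim(1+|s|)^{-2}$, because $\widehat\psi$ is integrable and its second derivative is a finite measure. Comparing Fourier coefficients shows that
$$Y_n(x)=\int_\R\psi(s)\big(U_n(x-2^{-k}s)-U_n(x)\big)\,ds.$$
Minkowski's inequality now proves (a).

On the block $[m,m+2^t)$ we have $\chi_k*E_t\nu=2^{k-t}(Y_{m+2^t}-Y_m)$, which gives (b). For a nonnegative smooth bump, (c) follows from (b). In general $|\chi|$ is bounded by a summable combination of translates of such a bump. Finally, one bad step contributes $O(N^{-1/q}2^{-(t-k)(1-1/q)})$ to the norm in (d), and $AB\lesssim N^{1/q}$.
\end{proof}

Fix an even Schwartz function $\varphi$ with $\widehat\varphi=1$ on $[-1/2,1/2]$ and $\widehat\varphi=0$ outside $(-1,1)$. Let $P_kf=\varphi_k*f$, and define
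$$W^k=P_kV^k,\qquad H^k=P_kG^k,\qquad u^k=W^k-W^{k+1}.$$
Lemma \ref{l1} gives $|W^k-V^k|\lesssim1$. Lemma \ref{l3} gives
\begin{equation}\label{reg}
\|\osc_tH^k\|_q\lesssim2^{(t-k)/q},\qquad\|\osc_tu^k\|_q\lesssim2^{(t-k)/q}\qquad(k\leq t\leq L),
\end{equation}
where we used $\osc_tH^k\leq|\varphi_k|*\osc_tG^k$ and $u^k=G^k-G^{k+1}+O(1)$.

\begin{lemma}\label{l5}
For $0\leq k<L$ we have $\|u^k\|_{2r}\lesssim1$.
\end{lemma}
\begin{proof}
It suffices to estimate $v=V^k-V^{k+1}=G^k-G^{k+1}\geq0$. This function is $O(2^k)$-Lipschitz, and $v_j\leq\log(1/\tau)$ on $\supp\mu_j$ if $j$ is good.

For $k\leq t\leq L$ let $\Omega_t$ be the set of $(n,y)$ such that the block of length $2^t$ containing $n$ has no good step $j$ with $d_j(y)\leq2^{-k}$. Put $\Omega_{k-1}=\Omega$. Outside $\Omega_t$ we have $v\leq C+\osc_tv$. For $t=L$ this holds everywhere, since $v_0=0$. Thus
$$v\leq\sum_{t=k}^L\mathbf 1_{\Omega_{t-1}}(C+\osc_tv).$$
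Take $\chi\geq0$ supported in $[-1,1]$ with $\int\chi=1$. On $\Omega_t$ we have
$$1=\chi_k*E_t\mu^{\rm bad}-\chi_k*E_t\nu,$$
so $\|\mathbf 1_{\Omega_t}\|_q\lesssim2^{-(t-k)(1-1/q)}$ by Lemma \ref{l4}. H\"older's inequality and Lemma \ref{l3} yield $\|v\|_{2r}\lesssim\sum_{t\geq k}2^{-(t-k)(1-2/q)}\lesssim1$.
\end{proof}

\subsection{The contribution of one scale.}\label{sec:bracket} For a function $f$ and a family of functions or measures $g$, define the bilinear expression
$$[f,g]=\sum_{l=0}^{L-1}(S_lf-S_{l+1}f)\,E_lg.$$
Given $k\leq t$, we write $f\approx f'$ if $\|f-f'\|_r\lesssim2^{-(t-k)/2}$.

\begin{lemma}\label{l6}
Suppose that $\|\osc_tf\|_q\lesssim2^{(t-k)/q}$ for $k\leq t\leq L$, and let $g=\chi_k*\nu$. Then $\|E_k[f,g]\|_r\lesssim1$, and
$$E_t[f,g]\approx E_t\big((f-S_tf)g\big)\qquad(k\leq t\leq L).$$
\end{lemma}
\begin{proof}
The function $S_lf-S_{l+1}f$ is constant in time on blocks of length $2^l$, and $S_0f=f$. Hence
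$$E_t[f,g]=E_t\big((f-S_tf)g\big)+\sum_{l=t}^{L-1}(S_lf-S_{l+1}f)E_lg.$$
By Lemma \ref{l4}(b), the $l$-th summand has $L^r$ norm at most
$$\|\osc_{l+1}f\|_q\|E_lg\|_q\lesssim2^{-(l-k)(1-2/q)}\leq2^{-(l-k)/2}.$$
This proves the second claim. For $t=k$, the first term on the right is bounded in absolute value by $\osc_kf\cdot E_k|g|$. This has norm $O(1)$ by Lemma \ref{l4}(c).
\end{proof}

A \emph{$k$-wave} is a function $2^{-k}\partial_x\Gamma$, where $\|\Gamma\|_r\lesssim1$ and each $\Gamma_n$ is a trigonometric polynomial of degree at most $2^{k+1}$. A function with $L^r$ norm $O(1)$ and with spatial frequencies in $2^{k-1}\leq|\xi|\leq2^{k+1}$ is a $k$-wave. Indeed, $\Gamma$ is obtained by convolving with $\chi_k$, where $\widehat\chi(\xi)=1/(2\pi i\xi)$ for $1/2\leq|\xi|\leq2$.

\begin{lemma}\label{l7}
There are functions $w^0,\dots,w^L$ with $\|w^k\|_r\lesssim1$, and $k$-waves $\omega^k$, such that for all $0\leq k<t\leq L$
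$$\Big\|E_t\Big(u^k-\frac\theta2\log2-w^k+w^{k+1}-\omega^k\Big)\Big\|_r\lesssim2^{-(t-k)/2}+2^{-k/r}.$$
\end{lemma}
\begin{proof}
For a given $k$ put $g=P_{k+4}\nu$, which has the form $\chi_k*\nu$. If $f$ is a trigonometric polynomial of degree at most $2^{k+2}$, then
\begin{equation}\label{swap}
P_j(f\nu_n)=P_j(fg_n)\qquad\mbox{for }j\leq k,
\end{equation}
because only the frequencies $|\xi|\leq5\cdot2^k$ of $\nu_n$ contribute.

\smallskip
\emph{Step 1: the telescoping terms.} For $0\leq k\leq L$ define
$$R^k=(W^k-M)\mu-[H^k,\nu],\qquad w^k=P_kE_kR^k.$$
On $\supp\mu_n$ the function $W_n^k-M_n$ is $O(1)$ if $n$ is good, and $O(B)$ if $n$ is bad. We apply Lemma \ref{l4}(c),(d) to the first term of $R^k$, and \eqref{reg}, \eqref{swap} and Lemma \ref{l6} to the second. This gives $\|w^k\|_r\lesssim1$ and, for $k\geq1$, also $\|P_{k-1}E_kR^k\|_r\lesssim1$.

Now fix $k<t$, and write $u=u^k$ and $Z=(P_{k+1}-P_k)U$. Then $H^k-H^{k+1}=u+Z$. Identifying functions with densities, we have $u=u\mu-u\nu$, and therefore
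$$u=R^k-R^{k+1}+[Z,\nu]+\big([u,\nu]-u\nu\big).$$
By \eqref{reg}, \eqref{swap} and Lemma \ref{l6},
$$P_kE_t\big([u,\nu]-u\nu\big)\approx-P_k(S_tu\cdot E_tg)\approx0.$$
In the last step we used Lemma \ref{l4}(b) and the bound
$$\|S_tu\|_{2r}\leq\|u\|_{2r}+\|\osc_tu\|_q\lesssim2^{(t-k)/q},$$
which follows from Lemma \ref{l5}. Since $t\geq k+1$, we arrive at
\begin{equation}\label{step1}
E_tu\approx E_t(w^k-w^{k+1}+\omega')+P_kE_t[Z,g],
\end{equation}
where
$$\omega'=(u-P_ku)+(P_{k+1}-P_k)E_{k+1}R^{k+1}.$$
The first term of $\omega'$ is bounded because $u$ is $O(2^k)$-Lipschitz, and the second has norm $O(1)$ by the above. Both have frequencies in $2^{k-1}\leq|\xi|\leq2^{k+1}$. So $\omega'$ is a $k$-wave.

\smallskip
\emph{Step 2: symmetrization.} Define the even Schwartz function $\ell$ and the kernel $\kappa$ by
$$\widehat\ell(\xi)=-\frac{\widehat\varphi(\xi/2)-\widehat\varphi(\xi)}{2|\xi|},\qquad \kappa=2^{-k}\ell_k=(P_{k+1}-P_k)K.$$
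Then $\ell_k*g=\ell_k*\nu$, and $Z=\ell_k*Y$ with $Y_n=2^{-k}\sum_{j<n}g_j$. By Lemma \ref{l4}(a), Lemma \ref{l6} applies to $Z$ and, uniformly, to all translates of $Y$.

Let $T_sf(x)=f(x+2^{-k}s)$ and $Q_s=E_k[T_sY,g]$, so that $\|Q_s\|_r\lesssim1$. Since $\ell$ is even,
$$E_k[Z,g]=\int_\R\ell(s)Q_s\,ds,\qquad E_k[Y,\ell_k*g]=\int_\R\ell(s)T_{-s}Q_s\,ds.$$
It follows that
$$\omega'':=P_kE_k\big([Z,g]-[Y,\ell_k*g]\big)=2^{-k}\partial_xP_k\int_\R\ell(s)\int_{-s}^0T_{s'}Q_s\,ds'\,ds$$
is a $k$-wave, and
\begin{equation}\label{step2}
P_kE_t[Z,g]=\frac12E_t\omega''+\frac12P_kE_t\big([Z,g]+[Y,\ell_k*g]\big).
\end{equation}

\smallskip
\emph{Step 3: the diagonal.} Let $J$ denote the block of length $2^t$ containing the time variable. Lemma \ref{l6} gives
\begin{align*}
E_t\big([Z,g]+[Y,\ell_k*g]\big)&\approx2^{-t}\sum_{\substack{i,j\in J\\ i<j}}\big((\kappa*g_i)g_j+g_i(\kappa*g_j)\big)\\
&=2^{t-k}(\ell_k*E_t\nu)(E_tg)-E_t\big((\kappa*\nu)g\big).
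\end{align*}
By Lemma \ref{l4}(b), the first term has norm $O(2^{-(t-k)(1-2/q)})$, so it is $\approx0$.

The second term is explicit. Let $\gamma(x)=\kappa(0)$ in the general case and $\gamma(x)=\frac12(\kappa(0)+\kappa(2x))$ in the symmetric case. Since $\kappa$ has mean zero, $\kappa*\nu_n=\kappa*\mu_n$, and this function equals $\gamma$ on $\supp\mu_n$. Thus
$$(\kappa*\nu_n)\nu_n=\gamma+\gamma\nu_n-\kappa*\nu_n.$$
The function $\gamma$ is bounded and has degree at most $2^{k+2}$. By \eqref{swap} and Lemma \ref{l4}(b),
$$P_kE_t\big((\kappa*\nu)g\big)=P_k\big(\gamma+\gamma E_tg-\kappa*E_t\nu\big)\approx P_k\gamma.$$
Finally, $\kappa(0)=\ell(0)+O(2^{-k})$ and $\|\kappa\|_{L^r}\lesssim2^{-k/r}$, while Frullani's integral gives
$$\ell(0)=-\int_0^\infty\frac{\widehat\varphi(\xi/2)-\widehat\varphi(\xi)}{\xi}\,d\xi=-\log2.$$
Hence $\|P_k\gamma+\theta\log2\|_r\lesssim2^{-k/r}$. Together with \eqref{step1} and \eqref{step2}, this proves the lemma with $\omega^k=\omega'+\omega''/2$, which does not depend on $t$.
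\end{proof}

\subsection{Proof of Theorems \ref{t1}, \ref{t2} and \ref{t3}}\label{sec:end}
We use two standard inequalities, valid for $2\leq r<\infty$:
\begin{align}
\|f-P_0f\|_r^2&\lesssim\sum_{j\geq0}\|(P_{j+1}-P_j)f\|_r^2,\label{LP}\\
\|f-E_Lf\|_r^2&\lesssim\sum_{t<L}\|(E_t-E_{t+1})f\|_r^2.\label{Bu}
\end{align}
They follow by Minkowski's inequality from the square function estimates of Littlewood--Paley \cite{zyg} and Burkholder \cite{burk}. For $r=2$ they only require orthogonality. Note that $P_0f$ is the mean value of $f$ in $x$.

\begin{proof}[Proof of Theorem \ref{t3}]
Sum Lemma \ref{l7} over $k<t$. The errors are summable, the $w^k$ telescope, and $\sum_{k<t}u^k=W^0-W^t=M-V^t+O(1)$. So for $0\leq t\leq L$,
\begin{equation}\label{sum}
E_t(M-U)=\frac\theta2\,t\log2+E_t\sum_{k<t}\omega^k+E_tG^t+\eta^t,\qquad\|\eta^t\|_r\lesssim1.
\end{equation}
Put
$$\omega=\sum_{k<L}E_{k+1}\omega^k,\qquad f=M-U-\frac\theta2\log N-\omega.$$
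We have $(E_t-E_{t+1})\omega=(E_t-E_{t+1})\sum_{k<t}\omega^k$. Applying $E_t-E_{t+1}$ to \eqref{sum} therefore gives
$$(E_t-E_{t+1})f=(E_t-E_{t+1})(G^t+\eta^t).$$
This has norm $O(1)$, by Lemma \ref{l3} and the bound $|(E_t-E_{t+1})G^t|\leq\osc_{t+1}G^t$. Similarly $E_Lf=E_LG^L+\eta^L$ has norm $O(1)$, because $0\leq G^L\leq\osc_LG^L$. By \eqref{Bu}, $\|f\|_r\lesssim\sqrt L$.

Each $E_{k+1}\omega^k$ is a $k$-wave. Its image under $P_{j+1}-P_j$ has norm $O(2^{j-k})$ and vanishes for $j\geq k+2$. Hence $(P_{j+1}-P_j)\omega$ has norm $O(1)$ and vanishes for $j>L$. Since $P_0\omega=0$, \eqref{LP} gives $\|\omega\|_r\lesssim\sqrt L$. This proves \eqref{goal}.

Each $U_n$ has mean zero. Taking the mean in $x$ in \eqref{goal}, we obtain
$$\Big\|M-\frac\theta2\log N\Big\|_r\lesssim\sqrt L,\qquad\mbox{and then}\qquad\|U\|_r\lesssim\sqrt L.$$
The conjugate function of $\log|p_n(e^{2\pi ix})|$ is $-\pi nF_n(x)$, and conjugation is bounded on $L^r(\T)$ by the theorem of M.~Riesz \cite{zyg}. Moreover $\sum_{n\leq N}\log^r(N/n)\lesssim N$. This proves the theorem in the general case, and bounds the terms with even $n$ in the symmetric case. For odd $n$ we use $|nF_n-(n-1)F_{n-1}|\leq1/2$ and $\|p_{n+1}\|/2\leq\|p_n\|\leq2\|p_{n-1}\|$.
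\end{proof}

\begin{proof}[Proof of Theorem \ref{t1} and Theorem \ref{t2}]
By H\"older's inequality we may assume $r\geq2$. Theorem \ref{t3} applies with $\tau=1$ as soon as $N\geq\max(2,m^{12r})$. This gives Theorem \ref{t2}. For a symmetric sequence the last sum in \eqref{FD} is at most $1/2$ in absolute value. So $nD_n\leq n|F_n|+1/2$, and Theorem \ref{t1} follows.
\end{proof}

\begin{proof}[Proof of the Proposition]
Hal\'asz \cite{halasz} proved that every collection $\mathcal P$ of $N$ points in $[0,1]^2$ satisfies
$$\int_0^1\int_0^1\big|\#(\mathcal P\cap[0,x]\times[0,y])-Nxy\big|\,dx\,dy\gtrsim\sqrt{\log N}.$$
Apply this to the $2N$ points $(x_k,k/N)$ and $(1-x_k,k/N)$. By \eqref{FD}, for $n\leq Ny<n+1$ and almost every $x$ the integrand equals $|nF_n(x)-nF_n(-x)|+O(1)$. The claim follows by integration.
\end{proof}

\subsection{Proof of Theorem \ref{t4}}
For a finite set $S\subset\T$ write $U_S=\sum_{y\in S}K(\cdot-y)$. Call $S$ \emph{paired} if $S=-S$ and $0,1/2\notin S$. The theorem follows by iterating the next lemma.

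\begin{lemma}\label{l8}
Let $0<\tau<\pi/4$ and let $S_0$ be paired. For arbitrarily large $N$ there is a paired set $\mathcal Z\supset S_0$ of $N$ points such that
\begin{equation}\label{order}
\max_{\mathcal Z\setminus S}U_S\geq\max_\T U_S+\log\tau\qquad\mbox{for every proper subset }S\subset\mathcal Z.
\end{equation}
Its discrepancy function satisfies $N\|D_N\|_{L^1}\gtrsim\log N$ and $N\|D_N\|_{L^\infty}\gtrsim(\log N)^2$, with absolute constants.
\end{lemma}
\begin{proof}
We use the classical fact that $z^NQ(1/z)+Q(z)$ has all its zeros on the unit circle when $Q$ is a real polynomial of degree less than $N$ without zeros in the closed disk. Let $N=d^3$, where $d\to\infty$ through even integers. The symbols $O$ and $o$ may depend on $S_0$.

\smallskip
\emph{The set.} Put
$$\Phi_0(z)=c\log N\sum_{j=1}^d\frac{\sin(\pi j/2)}{j}z^j.$$
The partial sums of $\sum_j\sin(jx)/j$ are uniformly bounded. So we can fix an absolute constant $c>0$ such that $|\mathrm{Re}\,\Phi_0|\leq\frac15\log N$ on the unit circle.

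Sine polynomials of degree $|S_0|/2$ interpolate arbitrary data on $S_0\cap(0,1/2)$. Hence there is a polynomial $\Phi_1$ of degree at most $|S_0|/2$, with real coefficients of size $O(1)$ and $\Phi_1(0)=0$, such that $\Phi=\Phi_0+\Phi_1$ satisfies
$$Ny-\frac1\pi\,\mathrm{Im}\,\Phi(e^{2\pi iy})\in\frac12+\Z\qquad\mbox{for all }y\in S_0.$$
On the disk $|z|\leq1+1/d$ we have $\Phi=O((\log N)^2)$, so $\sum_{j\leq d}\Phi^j/j!$ differs from $e^\Phi$ by $O(e^{-d})$. Add to this sum the Lagrange interpolant of the error at $0$ and at the points $e^{2\pi iy}$, $y\in S_0$. We obtain a real polynomial $Q$ of degree at most $d^2$ that agrees with $e^\Phi$ at these points. It has no zeros in the disk $|z|\leq1+1/d$, and $\log Q=\Phi+o(1)$ there. Define
$$\psi(x)=\log|Q(e^{2\pi ix})|,\qquad\phi(x)=Nx-\frac1\pi\,\mathrm{Im}\log Q(e^{2\pi ix}).$$
Cauchy's estimate gives $(\log Q)'=O(d(\log N)^2)$ on the unit circle. Therefore
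\begin{equation}\label{psi}
|\psi|\leq\tfrac15\log N+O(1),\qquad\psi'=o(\sqrt N),\qquad\phi'=(1+o(1))N.
\end{equation}
The function $\phi$ is odd, $\phi(x+1)=\phi(x)+N$ and $\phi(1/2)=N/2\in\Z$. Hence
$$\mathcal Z=\{x\in\T:\phi(x)\in\tfrac12+\Z\}$$
is a paired set of $N$ points containing $S_0$. The polynomial $z^NQ(1/z)+Q(z)$ is monic of degree $N$ and has modulus $2e^{\psi}|\cos\pi\phi|$ on the circle. Thus
\begin{equation}\label{UZ}
U_{\mathcal Z}=\psi+\log|2\cos\pi\phi|.
\end{equation}

\smallskip
\emph{The discrepancy.} The number of points of $\mathcal Z$ in $[0,x]$ is $\phi(x)+O(1)$, so
$$ND_N(x)=\frac{c\log N}{\pi}\left|\sum_{j=1}^d\frac{\sin(\pi j/2)}{j}\sin(2\pi jx)\right|+O(1).$$
The first Fourier coefficient shows that the sum has $L^1$ norm at least $1/2$. At $x=1/4$ the sum is of order $\log d$. This gives both lower bounds for large $N$.

\smallskip
\emph{Proof of \eqref{order}.} Let $R=\mathcal Z\setminus S$. It suffices to bound $U_S(x)$ for $x\notin\mathcal Z$. Let $y_-=x-a$ and $y_+=x+b$ be the neighbors of $x$ in $R$, viewed as a periodic subset of $\R$, and let $h=h(a,b)$ and $X=X_{a,b}$ as before. Since $K''(s)=-\sum_{j\in\Z}(s-j)^{-2}$, the function
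$$\Psi(s)=U_R(s)-\log(s-y_-)-\log(y_+-s)$$
extends to a continuous concave function on $[y_-,y_+]$. From $U_S=U_{\mathcal Z}-U_R$, \eqref{psi} and \eqref{UZ} we get
\begin{align*}
U_S(x)&=\psi(x)+\log|2\cos\pi\phi(x)|-\Psi(x)-\log(ab),\\
U_S(y_\pm)&=\psi(y_\pm)+\log(2\pi N)-\Psi(y_\pm)-\log(a+b)+o(1).
\end{align*}
Concavity gives $\E\Psi(x+X)\leq\Psi(x)$. Hence, uniformly in $S$ and $x$,
$$U_S(x)-\E\, U_S(x+X)\leq\psi(x)-\E\psi(x+X)+\log\frac{|\cos\pi\phi(x)|}{\pi Nh}+o(1).$$

If $h>N^{-1/2}$, the right side is at most $\frac25\log N-\frac12\log N+O(1)$, which is negative for large $N$.

If $h\leq N^{-1/2}$, then $|\psi(x)-\E\psi(x+X)|\leq2h\|\psi'\|_{L^\infty}=o(1)$. Let $s\in(0,1)$ be the fractional part of $\phi(x)-1/2$. By \eqref{psi}, $Na\geq(1-o(1))s$ and $Nb\geq(1-o(1))(1-s)$, so $Nh\geq(1-o(1))s(1-s)$. On the other hand, $|\cos\pi\phi(x)|=\sin\pi s\leq4s(1-s)$. The right side is therefore at most $\log(4/\pi)+o(1)$, which is less than $\log(1/\tau)$ for large $N$.

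Since $x+X$ takes its values in $R$, this proves \eqref{order}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t4}]
Starting from the empty set, Lemma \ref{l8} produces paired sets $\mathcal Z_1\subset\mathcal Z_2\subset\cdots$ whose sizes tend to infinity. We enumerate them one after another. If the points chosen so far form a proper subset $S$ of the current set $\mathcal Z_i$, we take as the next point a maximizer of $U_S$ on $\mathcal Z_i\setminus S$. By \eqref{order} every index is $\tau$-greedy. For the symmetric sequence we add the maximizer together with its mirror image, which also lies in $\mathcal Z_i\setminus S$. In both cases the first $N=|\mathcal Z_i|$ points form the set $\mathcal Z_i$. The lower bounds then follow from Lemma \ref{l8}, and $D_N=|F_N|$ follows from \eqref{FD}.
\end{proof}

\end{document}
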